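\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Face}{\operatorname{Face}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slice}{\mathbin{\downarrow}}

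\title{Fibrant Categories\\in the Thomason Model Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the fibrant objects of the Thomason model structure among all finite categories and, more generally, among categories with finite coslices. Up to splitting of idempotents, they are the categories that reflect onto a subcategory with a right calculus of fractions. We also show that no first-order sentence characterizes fibrancy of arbitrary small categories.
\end{abstract}

\section*{Introduction}

A small category $\C$ is fibrant in the Thomason model structure when $\Ex^2 N\C$ is a Kan complex. This is an infinite list of lifting conditions, and it has been an open problem to say what they mean for the category itself. We solve this problem for categories with \emph{finite coslices}, i.e.\ those in which each object is the source of only finitely many morphisms. In particular, we solve it for all finite categories. The answer (Theorem~\ref{main} and Corollary~\ref{finite}) is stated in terms of the idempotent completion $\Kar\C$.

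\begin{theorem*}
A small category $\C$ with finite coslices is Thomason fibrant if and only if $\Kar\C$ has a reflective subcategory that admits a right calculus of fractions with respect to all of its morphisms. A finite category $\C$ is Thomason fibrant if and only if there are full subcategories
\[
  \G \subseteq \D \subseteq \Kar\C
\]
such that $\D$ is reflective in $\Kar\C$, $\G$ is coreflective in $\D$ and $\G$ is a groupoid.
\end{theorem*}

The difficult implication is necessity. Fibrancy supplies unrelated fillers of twice subdivided horns, and they have to be turned into functors defined on $\C$. This is done in two steps. First, a compactness argument selects fillers that can be prolonged however the horn is enlarged. The morphisms that occur in them behave like acyclic cofibrations. Second, we show that the objects injective with respect to these morphisms form a reflective subcategory, although injectivity by itself gives no uniqueness of extensions.

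One consequence is that fibrancy of a finite category is decidable, with explicit tests for posets and monoids (Corollaries~\ref{posets} and~\ref{monoids}). Another is that every connected finite fibrant category is aspherical. Thus $K(\mathbb{Z}/2,2)$ is not represented by a finite fibrant category, even though it is represented by a Kan complex with finitely many simplices in each degree.

We now recall the background of the problem.

\subsection*{The Thomason model structure}

Thomason \cite{th} constructed a model structure on the category of small categories that is Quillen equivalent to the usual one on simplicial sets. (See \cite{ci} for a correction concerning properness.) A functor is a weak equivalence or a fibration when $\Ex^2 N$ carries it to one. Here $N$ is the nerve and $\Ex$ is Kan's right adjoint to barycentric subdivision \cite{ka}. Raptis \cite{ra} showed that the same definitions give a model structure on posets, so our results apply to its fibrant objects as well.

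The main known results on fibrant objects are sufficient conditions. Meier and Ozornova \cite{mo} proved that the category of weak equivalences of a partial model category is Thomason fibrant. Meier \cite{me} proved that fibration categories are fibrant in the related Barwick--Kan model structure on relative categories. In the other direction, the homotopy groups of a finite fibrant category are clearly finite. This restriction does not distinguish between two contractible finite posets, of which one may be fibrant and the other not.

\subsection*{Kan conditions and calculi of fractions}

Thomason fibrancy is the case $n=2$ of the condition that $\Ex^n N\C$ be a Kan complex. This hierarchy was studied by Beke \cite{be}, who showed that the corresponding notions of fibration of simplicial sets are all distinct. Its first two levels are well understood. The nerve $N\C$ is a Kan complex exactly when $\C$ is a groupoid. By a result of Latch, Thomason and Wilson \cite{ltw}, $\Ex N\C$ is a Kan complex exactly when $\C$ admits a left calculus of fractions, in the sense of Gabriel and Zisman \cite{gz}, with respect to all of its morphisms.

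In both cases infinitely many horn conditions reduce to finitely many elementary axioms. These axioms also have a structural meaning. For example, a finite category with split idempotents satisfies the second condition exactly when it reflects onto a groupoid.

\subsection*{New results}

At level $n=2$ these two kinds of description come apart. The main theorem gives the structural one, which to our knowledge is new even for finite posets. The elementary one does not exist: for $n\ge 2$ no first-order sentence characterizes the categories $\C$ for which $\Ex^n N\C$ is a Kan complex (Theorem~\ref{first-order}).

We do not obtain a structure theorem for fibrant categories with infinite coslices. The main theorem is false for them, even for posets with finite slices (Proposition~\ref{all-types}).

In Section~\ref{sec:contractions} we restate fibrancy as the existence of \emph{contractions} of certain diagrams and deduce that our condition is sufficient. This part is elementary. The reduction of horn filling to a cone construction follows Meier and Ozornova \cite{mo}, whose paper is the closest to ours. Section~\ref{sec:persistent} contains the compactness argument. In Section~\ref{sec:reflective} we construct the reflective subcategory, prove the main theorem and derive its corollaries. The two negative results are proved in Section~\ref{sec:infinite}.

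All categories are small. Reflective and coreflective subcategories are full and closed under isomorphisms. ``Fibrant'' always means Thomason fibrant.

\section{Fibrant categories and contractions}
\label{sec:contractions}

This section translates the Kan condition into the language of diagrams. No finiteness assumption on the category $\C$ is needed here.

\subsection{Subdivisions}

For a poset $Q$, let $\Ch Q$ be the poset of finite non-empty chains in $Q$, ordered by inclusion. A monotone map acts on chains by taking images, and there is a monotone map $\max\colon \Ch Q\to Q$. We write $Q^\rhd$ for $Q$ with a new greatest element $\top$ adjoined. For a simplicial subset $K\subseteq\Delta[m]$, let $\Face K$ be the poset of its non-degenerate simplices.

We use the following standard facts, see \cite[Section III.4]{gj}. The left adjoint $\sd$ of $\Ex$ satisfies $\sd^2 K = N\Ch\Face K$. Hence simplicial maps $K\to\Ex^2N\C$ correspond to functors $\Ch\Face K\to\C$, compatibly with restriction to simplicial subsets. There is a natural weak equivalence $\id\to\Ex$, and $\Ex$ preserves Kan complexes.

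\begin{definition}
Let $P$ be a poset and $X\colon P\to\C$ a diagram.
\begin{enumerate}
\item A \emph{cone} on $X$ is a natural transformation from a constant diagram to $X$. A \emph{cocone} is one from $X$ to a constant diagram.
\item A \emph{contraction} of $X$ is a natural transformation $\alpha\colon X\to Y$ to a diagram $Y$ that admits a cone. The cone is not part of the data.
\item $X$ is \emph{inessential} if the geometric realization of $NX$ is null-homotopic.
\item A \emph{shape} is a finite non-empty poset in which every non-empty subset with an upper bound has a least upper bound.
\end{enumerate}
\end{definition}

We call a subset \emph{bounded} if it has an upper bound, and refer to least upper bounds as \emph{joins}. The poset of faces of a finite non-empty simplicial complex is a shape.

\begin{lemma}\label{cone}
A diagram $X\colon\Ch Q\to\C$ extends over $\Ch(Q^\rhd)$ if and only if it has a contraction.
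\end{lemma}

\begin{proof}
The elements of $\Ch(Q^\rhd)$ are the chains $\sigma\in\Ch Q$, the chains $\sigma\cup\{\top\}$ and the chain $\{\top\}$. Write $Y_\sigma$ for the value of an extension at $\sigma\cup\{\top\}$ and $c$ for its value at $\{\top\}$. Then an extension is the same as a diagram $Y$ with natural transformations $X\to Y\leftarrow c$.
\end{proof}

\begin{proposition}\label{criterion}
The following conditions on a category $\C$ are equivalent.
\begin{enumerate}
\item $\C$ is fibrant.
\item For every shape $Q$, every inessential diagram $\Ch Q\to\C$ has a contraction.
\item For every horn $\Lambda$, every diagram $\Ch\Face\Lambda\to\C$ has a contraction.
\end{enumerate}
Moreover, if \textup{(3)} holds for one horn $\Lambda\subseteq\Delta[k]$, then every map $\Lambda\to\Ex^2N\C$ extends over $\Delta[k]$.
\end{proposition}

\begin{proof}
Assume (1) and let $X\colon\Ch Q\to\C$ be inessential. Identify the set $Q$ with the vertex set of a simplex $\Delta[m]$, and let $K\subseteq\Delta[m]$ be the subcomplex of non-empty bounded subsets. We have monotone maps
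\[
  i\colon Q\to\Face K,\quad q\mapsto Q_{\le q},
  \qquad
  r\colon\Face K\to Q,\quad S\mapsto\textstyle\bigvee S
\]
with $ri=\id$. The diagram $X'=X\circ\Ch r$ corresponds to a map $K\to\Ex^2N\C$. This map factors through $\Ex^2NX'$ and is therefore null-homotopic. Its target is a Kan complex, so it extends over $\Delta[m]$. Thus $X'$ extends to a diagram $X''$ on $\Ch\Face\Delta[m]$. Extend $i$ to $j\colon Q^\rhd\to\Face\Delta[m]$ by sending $\top$ to the top face. Then $X''\circ\Ch j$ extends $X$, and (2) follows from Lemma~\ref{cone}.

Condition (2) implies (3) because horns are contractible.

Finally, assume (3) for $\Lambda\subseteq\Delta[k]$. There is a monotone map $\Face\Delta[k]\to(\Face\Lambda)^\rhd$ that fixes the faces of $\Lambda$ and sends the other two faces to $\top$. By Lemma~\ref{cone}, every diagram on $\Ch\Face\Lambda$ therefore extends over $\Ch\Face\Delta[k]$.
\end{proof}

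\subsection{Idempotents and fractions}

The objects of $\Kar\C$ are pairs $(x,e)$ where $e$ is an idempotent endomorphism of $x\in\C$. A morphism $(x,e)\to(x',e')$ is a morphism $f\colon x\to x'$ with $e'fe=f$. If $\C$ is finite or has finite coslices, then the same is true of $\Kar\C$.

\begin{lemma}\label{karoubi}
A category $\C$ is fibrant if and only if $\Kar\C$ is.
\end{lemma}

\begin{proof}
A diagram $X\colon P\to\Kar\C$ on a poset is a retract of a diagram $X'\colon P\to\C$. Indeed, if $X_p=(x_p,e_p)$, let $X'_p=x_p$ and let $X'$ agree with $X$ on strict inequalities. The idempotents $e_p$ give natural transformations $X\to X'\to X$. If $X$ has a cone with vertex $(c,e)$, then $X'$ has one with vertex $c$.

We apply Proposition~\ref{criterion}(3). If $\C$ is fibrant and $X$ is a diagram in $\Kar\C$, compose $X\to X'$ with a contraction of $X'$. If $\Kar\C$ is fibrant and $X$ is a diagram in $\C$, compose a contraction $X\to Y$ in $\Kar\C$ with $Y\to Y'$.
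\end{proof}

\begin{definition}
A category $\D$ \emph{has right fractions} if it satisfies the following two conditions.
\begin{itemize}
\item[(R1)] Every cospan $x_1\to y\leftarrow x_2$ can be completed to a commutative square.
\item[(R2)] If $u,v\colon x\to y$ satisfy $fu=fv$ for some $f$, then $uw=vw$ for some $w$.
\end{itemize}
\end{definition}

Equivalently, all slices $\D\slice y$ are cofiltered. These are the axioms of a right calculus of fractions for the class of all morphisms.

\begin{lemma}\label{retracts}
Let $\M\subseteq\D$ be a full subcategory such that every object of $\D$ is a retract of an object of $\M$. Suppose that every cospan in $\M$ has a cone in $\D$, and that so does every parallel pair in $\M$ that is coequalized by a morphism of $\D$. Then $\D$ has right fractions.
\end{lemma}

\begin{proof}
Given $f_k\colon x_k\to y$ for $k=1,2$, choose split epimorphisms $q_k\colon m_k\to x_k$ and a split monomorphism $j\colon y\to m$ with $m_1,m_2,m\in\M$. A cone on the cospan $(jf_1q_1,jf_2q_2)$ yields one on $(f_1,f_2)$, since $j$ is monic.

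Given $u,v\colon x\to y$ with $fu=fv$, choose $q\colon m'\to x$ and $j\colon y\to m$ in the same way, and let $j'j=\id$. The pair $juq,jvq$ is coequalized by $fj'$, so it is equalized by some $w$. Then $u(qw)=v(qw)$.
\end{proof}

\begin{proposition}\label{sufficient}
If $\Kar\C$ has a reflective subcategory $\D$ with right fractions, then $\C$ is fibrant and $N\C$ is weakly equivalent to the nerve of a groupoid.
\end{proposition}

\begin{proof}
Let $\gamma\colon\D\to\Pi$ be the localization at all morphisms. By \cite[Section I.2]{gz}, every morphism of $\Pi$ has the form $\gamma(f)\gamma(s)^{-1}$, and $\gamma(u)=\gamma(v)$ holds exactly when $uw=vw$ for some $w$. Together with (R1), this shows that each comma category $c\slice\gamma$ is cofiltered.

Let $L\colon\Kar\C\to\D$ be the reflector and let $X$ be a diagram in $\Kar\C$ indexed by a finite poset with contractible nerve. The diagram $\gamma LX$ takes values in a groupoid, so it is isomorphic to a constant one. Hence $LX$ lifts to some $c\slice\gamma$ and therefore has a cone. This means that the unit $X\to LX$ is a contraction. So $\C$ is fibrant by Proposition~\ref{criterion} and Lemma~\ref{karoubi}.

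For the last claim, consider the functors $\C\to\Kar\C\to\D\to\Pi$. The middle one is a weak equivalence because it has an adjoint. The other two are weak equivalences by Quillen's Theorem~A \cite[Section 1]{qu}, since the categories $\C\slice(x,e)$ are filtered and the categories $c\slice\gamma$ are cofiltered.
\end{proof}

\section{Persistent contractions}
\label{sec:persistent}

A contraction of a diagram need not extend when the diagram is enlarged. We show that, when coslices are finite, some contraction extends over all enlargements that preserve the homotopy type of the shape.

\subsection{Expansions}

\begin{definition}
Let $Q$ be a shape. A non-empty subposet $A\subseteq Q$ is \emph{closed} if it is downward closed and every non-empty subset of $A$ that is bounded in $Q$ is bounded in $A$. If, in addition, $NA\to NQ$ is a weak equivalence, we call $Q$ an \emph{expansion} of $A$.
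\end{definition}

A closed subposet is a shape, and its joins agree with those of $Q$. Each principal ideal $Q_{\le q}$ is closed. An expansion of an expansion is an expansion.

\begin{lemma}\label{gluing}
Let $A$ be a closed subposet of a shape $Q$ and let $B$ be an expansion of $A$. Then $Q\cup_AB$ is an expansion of $Q$. It is also the pushout in the category of categories.
\end{lemma}

\begin{proof}
Since $A$ is downward closed in $Q$ and in $B$, no element of $Q\setminus A$ is comparable with an element of $B\setminus A$. Hence $Q$ and $B$ are downward closed in the union and every chain lies in one of them. It follows that the nerve of the union is $NQ\cup_{NA}NB$. This proves the last statement and shows that the inclusion of $Q$ is a weak equivalence.

Let $S$ be a non-empty bounded subset of the union. If $S$ meets $Q\setminus A$, then $S$ and all of its upper bounds lie in $Q$, so its join in $Q$ is a join in the union. The same argument applies if $S$ meets $B\setminus A$. Otherwise $S\subseteq A$. Then $S$ is bounded in $Q$ or in $B$, hence in $A$, and its join in $A$ is a join in both $Q$ and $B$. Thus the union is a shape in which $Q$ is closed.
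\end{proof}

For a functor $F\colon Q\to\C$ we write $\widehat F=F\circ\max\colon\Ch Q\to\C$. An \emph{expansion of $F$} is a functor $F'\colon Q'\to\C$ that extends $F$ over an expansion $Q'$ of $Q$. If $F$ is inessential, then so are $F'$ and $\widehat{F'}$.

\begin{definition}
Let $Q$ be a shape and $F\colon Q\to\C$ a functor. A contraction of $\widehat F$ is \emph{persistent} if, for every expansion $F'$ of $F$, it is the restriction of a contraction of $\widehat{F'}$.
\end{definition}

\begin{proposition}\label{persistent}
Let $\C$ be a fibrant category with finite coslices, $Q$ a shape and $F\colon Q\to\C$ a functor.
\begin{enumerate}
\item If $F$ is inessential, then $\widehat F$ has a persistent contraction.
\item A persistent contraction of $\widehat F$ extends to a persistent contraction of $\widehat{F'}$ for every expansion $F'$ of $F$.
\item A persistent contraction of $\widehat F$ restricts to a persistent contraction over $\Ch(Q_{\le q})$ for every $q\in Q$.
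\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Ch Q$ is finite and $\C$ has finite coslices, there are only finitely many natural transformations with source $\widehat F$. For each contraction of $\widehat F$ that is not persistent, choose an expansion of $F$ over which it does not extend. Glue these finitely many expansions along $Q$. By repeated use of Lemma~\ref{gluing}, the result is an expansion $F^+$ of $F$. (If there is nothing to glue, let $F^+=F$.) By construction, every contraction of $\widehat{F^+}$ restricts to a persistent contraction of $\widehat F$.

If $F$ is inessential, then $\widehat{F^+}$ has a contraction by Proposition~\ref{criterion}. This proves (1).

For (2), note that $(F')^+$ is an expansion of $F$. Extend the given contraction over it and restrict the result to $\widehat{F'}$.

For (3), take an expansion of $F|Q_{\le q}$ defined on a shape $B$. By Lemma~\ref{gluing}, it glues with $F$ to an expansion of $F$ defined on $Q\cup_{Q_{\le q}}B$. Extend the given contraction over this expansion and restrict the result to $\Ch B$.
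\end{proof}

\subsection{Special morphisms}

In this subsection $\C$ is a fibrant category with finite coslices.

\begin{definition}
A morphism of $\C$ is \emph{special} if it is a component of some persistent contraction.
\end{definition}

The next lemma is a substitute for stability under pushouts. Its point is that a special morphism can be pushed forward along all the legs of a cone at once, in a compatible way.

\begin{lemma}\label{pushout}
Let $a\colon x\to g$ be special. Let $B$ be a shape, $H\colon B\to\C$ a functor and $(h_b\colon x\to H_b)_{b\in B}$ a cone. Then there are a natural transformation $\beta\colon\widehat H\to Z$ with special components and a cone $(k_\rho\colon g\to Z_\rho)_{\rho\in\Ch B}$ such that
\[
  k_\rho\,a=\beta_\rho\,h_{\max\rho}\qquad\text{for all }\rho\in\Ch B.
\]
In particular, for every $f\colon x\to y$ there are a special morphism $a'\colon y\to g'$ and a morphism $f'\colon g\to g'$ with $f'a=a'f$.
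\end{lemma}

\begin{proof}
Write $a=\alpha_\sigma$, where $\alpha$ is a persistent contraction of $\widehat F$ for some $F\colon Q\to\C$. By Proposition~\ref{persistent}(3) we may assume that $q=\max\sigma$ is the greatest element of $Q$. Note that $F_q=x$.

Let $Q'$ be the union of $Q$ and $B$ in which every element of $Q$ lies below every element of $B$. A non-empty subset of $Q$ has the same join in $Q'$ as in $Q$. A subset $S$ that meets $B$ has the same upper bounds as $S\cap B$. So $Q'$ is a shape and $Q$ is closed in it. Both nerves are contractible, because $q$ is comparable with every element. Hence $Q'$ is an expansion of $Q$. The functors $F$ and $H$ and the cone $h$ define an expansion $F'\colon Q'\to\C$ of $F$.

By Proposition~\ref{persistent}(2), $\alpha$ extends to a persistent contraction $\alpha'\colon\widehat{F'}\to Y$. Put $Z_\rho=Y_{\sigma\cup\rho}$ and $\beta_\rho=\alpha'_{\sigma\cup\rho}$, and let $k_\rho$ be the morphism $g=Y_\sigma\to Y_{\sigma\cup\rho}$. The required equation is naturality of $\alpha'$. The last statement is the case where $B$ has one element.
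\end{proof}

To apply this to diagrams indexed by finite categories, we replace these categories by shapes.

\begin{lemma}\label{graph}
Let $\E$ be a finite non-empty category. There are a shape $B$ containing the set of objects of $\E$ and a functor $\pi\colon B\to\E$ fixing these objects, with the following property. For every $H\colon\E\to\C$ and every cone $\lambda$ on $\widehat{H\pi}$, the morphisms $\lambda_{\{e\}}$ for $e\in\E$ form a cone on $H$.
\end{lemma}

\begin{proof}
Form a graph by starting with the objects of $\E$ as vertices and, for each morphism $\varphi\colon e\to e'$, joining $e$ to $e'$ by a new path of three edges. This is a simplicial complex. Let $B$ be its poset of faces. The functor $\pi$ sends the three edges and the two inner vertices of the path of $\varphi$ to $e'$. It sends the inclusion of $e$ into the first edge to $\varphi$ and all other inclusions along the path to $\id_{e'}$.

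For $b<b'$ in $B$ we have
\[
  H\pi(b<b')\,\lambda_{\{b\}}=\lambda_{\{b,b'\}}=\lambda_{\{b'\}}.
\]
Following the path of $\varphi$, we obtain $H(\varphi)\lambda_{\{e\}}=\lambda_{\{e'\}}$.
\end{proof}

\section{The reflective subcategory}
\label{sec:reflective}

We now construct the subcategory promised by the main theorem. Until the statement of Theorem~\ref{main}, $\C$ is a fibrant category with finite coslices in which all idempotents split.

\subsection{Injective objects}

\begin{definition}
An object $y\in\C$ is \emph{injective} if, for every special $a\colon x\to g$, every morphism $x\to y$ factors through $a$. An injective object is \emph{maximal} if every split monomorphism from it to an injective object is invertible. We write $\M\subseteq\D\subseteq\C$ for the full subcategories of maximal objects and of injective objects.
\end{definition}

The subcategory $\D$ is closed under retracts. By the last statement of Lemma~\ref{pushout}, an object $y$ is injective if and only if every special morphism with source $y$ is a split monomorphism.

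The first lemma is a finite version of the small object argument.

\begin{lemma}\label{hull}
For every $x\in\C$ there is a finite, possibly empty, composite $r\colon x\to g$ of special morphisms that factors as
\[
  x\xrightarrow{\ \eta\ }y\longrightarrow g
\]
with $y$ injective. Every morphism from $x$ to an injective object factors through $\eta$.
\end{lemma}

\begin{proof}
For a composite $r$ of special morphisms with source $x$, let $J(r)$ be the finite set of all morphisms of the form $hr$. Choose $r\colon x\to g$ with $J(r)$ minimal. For every special $s$ with source $g$ we then have $J(sr)=J(r)$, so $r=hsr$ for some $h$.

Let $W$ be the monoid of endomorphisms $w$ of $g$ with $wr=r$. Like every finite monoid, it contains an idempotent $e$ such that $eWe$ is a group, namely any idempotent in its minimal ideal. Split it as $e=ip$, where $p\colon g\to y$, $i\colon y\to g$ and $pi=\id$. Put $\eta=pr$, so that $r=i\eta$.

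To see that $y$ is injective, let $a\colon y\to z$ be special. By Lemma~\ref{pushout} there are a special $s\colon g\to z'$ and a morphism $k\colon z\to z'$ with $ka=si$. Choose $h$ with $hsr=r$. Then $hs\in W$, so $ehse$ is invertible in $eWe$. Consequently $phsi=(phk)a$ is an automorphism of $y$, and $a$ is a split monomorphism.

Finally, a morphism from $x$ to an injective object factors through $r$, hence through $\eta$.
\end{proof}

\begin{lemma}\label{enough}
Every injective object is a retract of a maximal one.
\end{lemma}

\begin{proof}
An injective object $y$ is a retract of only finitely many objects. Among the injective ones, choose an object $m$ that is the source of the largest number of morphisms. Let $j\colon m\to z$ be a split monomorphism with $z$ injective. Precomposition with $j$ maps the morphisms with source $z$ onto those with source $m$. Since $y$ is a retract of $z$, the choice of $m$ forces this map to be a bijection. So $j$ is an epimorphism and hence invertible.
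\end{proof}

Maximal objects are useful because extensions along special morphisms out of them are unique.

\begin{lemma}\label{retraction}
Let $\beta\colon X\to Z$ be a natural transformation with special components, where $X$ takes values in $\M$. Then $\beta$ has a natural retraction.
\end{lemma}

\begin{proof}
Let $a\colon m\to g$ be special with $m$ maximal. We first claim that a morphism $u\colon g\to z$ with $z$ injective is determined by $ua$. Take $\eta\colon g\to y$ as in Lemma~\ref{hull}. The morphism $a$ has a retraction, and this retraction factors through $\eta$. So $\eta a\colon m\to y$ is a split monomorphism, and it is invertible by maximality. Writing $u=u'\eta$, we find $u=(ua)(\eta a)^{-1}\eta$, which proves the claim.

Now choose a retraction $t_p$ of each component $\beta_p$. For a morphism $\varphi\colon p\to p'$ of the indexing category, both $t_{p'}Z(\varphi)$ and $X(\varphi)t_p$ become $X(\varphi)$ after precomposition with $\beta_p$. They are equal by the claim.
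\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{section}
If $a\colon x\to g$ is special, then the transformation $a^*\colon\C(g,-)\to\C(x,-)$ of functors on $\M$ has a natural section.
\end{lemma}

\begin{proof}
The category $\E=x\slice\M$ is finite, and it is non-empty by Lemmas~\ref{hull} and~\ref{enough}. The projection $H\colon\E\to\M$ has a tautological cone with vertex $x$. Take $\pi\colon B\to\E$ as in Lemma~\ref{graph} and apply Lemma~\ref{pushout} to $H\pi$ and this cone. We obtain $\beta\colon\widehat{H\pi}\to Z$ and a cone $k$ on $Z$ with vertex $g$.

By Lemma~\ref{retraction}, $\beta$ has a natural retraction $t$. Then $\lambda=tk$ is a cone on $\widehat{H\pi}$. For an object $f\colon x\to m$ of $\E$ we have
\[
  \lambda_{\{f\}}\,a=t_{\{f\}}\beta_{\{f\}}f=f.
\]
So $f\mapsto\lambda_{\{f\}}$ is a section of $a^*$. It is natural because, by Lemma~\ref{graph}, the morphisms $\lambda_{\{f\}}$ form a cone on $H$.
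\end{proof}

\begin{proposition}\label{reflective}
The subcategory $\D$ is reflective in $\C$.
\end{proposition}

\begin{proof}
Let $x\in\C$. By Lemmas~\ref{hull} and~\ref{enough}, some composite $r\colon x\to g$ of special morphisms factors as $r=l\theta$, where $\theta\colon x\to m$, $l\colon m\to g$ and $m$ is maximal. By Lemma~\ref{section}, $r^*$ has a natural section on $\M$. Composing it with $l^*$, we get a natural section $s$ of $\theta^*\colon\C(m,-)\to\C(x,-)$ on $\M$.

Put $e=s(\theta)\colon m\to m$. Then $e\theta=\theta$, and naturality gives
\[
  s(u\theta)=ue\qquad\text{for all }u\colon m\to z\text{ in }\M.
\]
Taking $u=e$ shows that $e$ is idempotent. Split it as $e=ip$ through an object $y$, which is injective since it is a retract of $m$.

We claim that $(p\theta)^*\colon\C(y,z)\to\C(x,z)$ is bijective for $z\in\M$. It is surjective because every $f\colon x\to z$ equals $s(f)\theta=s(f)\,i\,(p\theta)$. It is injective because every $v\colon y\to z$ satisfies $s(vp\theta)\,i=vpei=v$. By Lemma~\ref{enough}, the map is then bijective for all $z\in\D$. So $p\theta$ is a reflection of $x$ into $\D$.
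\end{proof}

\begin{proposition}\label{fractions}
The category $\D$ has right fractions.
\end{proposition}

\begin{proof}
By Lemmas~\ref{retracts} and~\ref{enough}, it is enough to show the following. If $\E$ is a finite non-empty category and $H\colon\E\to\M$ has a cocone in $\D$, then $H$ has a cone in $\D$.

Take $\pi\colon B\to\E$ as in Lemma~\ref{graph}. The functor $H\pi\colon B\to\C$ has a cocone, so it is inessential. By Proposition~\ref{persistent}(1) there is a persistent contraction $\widehat{H\pi}\to Y$. It has a natural retraction by Lemma~\ref{retraction}. Since $Y$ has a cone, so does $\widehat{H\pi}$, and hence so does $H$. By Proposition~\ref{reflective}, we can replace the vertex of this cone by its reflection into $\D$.
\end{proof}

We can now drop the standing assumptions on $\C$ and assemble the pieces.

\begin{theorem}\label{main}
A category $\C$ with finite coslices is fibrant if and only if $\Kar\C$ has a reflective subcategory with right fractions. In that case every component of $N\C$ is aspherical.
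\end{theorem}

\begin{proof}
If $\C$ is fibrant, then so is $\Kar\C$ by Lemma~\ref{karoubi}. It has finite coslices and split idempotents, so Propositions~\ref{reflective} and~\ref{fractions} apply to it. The converse and the last statement follow from Proposition~\ref{sufficient}.
\end{proof}

\subsection{Finite categories, posets and monoids}

For finite categories the calculus of fractions can itself be expressed by an adjunction.

\begin{corollary}\label{finite}
A finite category $\C$ is fibrant if and only if $\Kar\C$ has a reflective subcategory $\D$ that has a coreflective subcategory which is a groupoid. In particular, fibrancy of finite categories is decidable, and the homotopy types of finite fibrant categories are exactly those of finite groupoids.
\end{corollary}

\begin{proof}
A reflective subcategory $\D\subseteq\Kar\C$ is finite and has split idempotents. By Theorem~\ref{main}, it suffices to show that such a category has right fractions if and only if it has a coreflective subcategory which is a groupoid.

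Suppose that $T$ is a coreflector onto a groupoid. Then $T$ inverts every morphism, so the counit $Ty\to y$ is an initial object of $\D\slice y$. Hence all slices are cofiltered.

Conversely, suppose that $\D\slice y$ is cofiltered for every $y$. Since it is finite, its identity functor has a cone $\lambda$, say with vertex $k$. The morphism $\lambda_k$ is idempotent, and the object through which it splits is initial. Denote this initial object by $Ty\to y$. Let $\G$ be the full subcategory of objects $c$ such that every morphism of $\D$ with target $c$ has a section. It is a groupoid, and it contains each $Ty$ by initiality. If $f\colon c\to y$ is a morphism with $c\in\G$, then the morphism $Ty\to c$ over $y$ is invertible. So $f$ is also initial in $\D\slice y$ and factors uniquely through $Ty\to y$. Thus $\G$ is coreflective.
\end{proof}

Call an element $x$ of a poset \emph{removable} if the set of elements strictly above $x$ has a least element. These are one of the two kinds of points that Stong \cite{st} deletes in his homotopy classification of finite spaces.

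\begin{corollary}\label{posets}
Let $P$ be a finite poset. Delete removable elements one at a time, in any order, until none is left. Then $P$ is fibrant if and only if every component of the remaining poset has a least element.
\end{corollary}

\begin{proof}
If $x$ is removable, then $P\setminus\{x\}$ is reflective in $P$. If $P$ is fibrant, then so is its retract $P\setminus\{x\}$. The converse holds by Theorem~\ref{main}. So we may assume that $P$ has no removable elements.

Then $P$ has no proper reflective subposet, since a maximal element of the complement would be removable. By Corollary~\ref{finite}, $P$ is fibrant exactly when it has a discrete coreflective subposet. This means that each component has a least element.
\end{proof}

\begin{example}
The poset $a<b>c<d>e$ is fibrant: after $a$ and $e$ are deleted, $c$ is least. Its opposite has no removable element and no least element, so it is not fibrant. Both posets have contractible nerves.
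\end{example}

We regard a monoid as a category with one object, with $m\circ m'=mm'$.

\begin{corollary}\label{monoids}
A finite monoid $M$ is fibrant if and only if it contains an idempotent $e$ such that $eM=eMe$ and $aM\cap bM\ne\emptyset$ for all $a,b\in eM$.
\end{corollary}

\begin{proof}
The objects of $\Kar M$ are the idempotents of $M$, and the set of morphisms from $e$ to $f$ is $fMe$. Every object is a retract of $1$.

Suppose that $\D\subseteq\Kar M$ is reflective and has right fractions, and let $\eta\colon1\to d$ be the reflection of $1$. Choose $i\colon d\to1$ and $p\colon1\to d$ with $pi=\id$. Since $p$ factors through $\eta$, the endomorphism $\eta i$ has a left inverse. It lies in a finite monoid, so it is invertible. Thus $\eta$ is a split epimorphism, and we may take it to be $e\colon1\to e$ for an idempotent $e$. Its universal property, applied to the target $e$, says that $eMe=eM$. The second condition follows from (R1).

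Conversely, given $e$, let $\D$ consist of the retracts of the object $e$. Since $eM=eMe$, the morphism $e\colon1\to e$ is a reflection into $\D$. Idempotents split in $\D$, so every retract of $1$ has a reflection as well. By Lemma~\ref{retracts} it remains to check (R1) and (R2) for the monoid $E=eMe$. For $a\in E$ we have $aE=aM$, which gives (R1). It follows that $E$ has a least non-empty right ideal $I$. For each $f\in E$ the right ideal $fI$ contains $I$, so left multiplication by $f$ permutes the finite set $I$. Hence $fu=fv$ implies $uw=vw$ for every $w\in I$, which gives (R2).
\end{proof}

\section{Categories with infinite coslices}
\label{sec:infinite}

In this section we show that neither the main theorem nor the elementary descriptions known for $N$ and $\Ex N$ extend to arbitrary fibrant categories.

\subsection{Posets with finite slices}

The hypothesis of Theorem~\ref{main} cannot be replaced by its dual, since that dual puts no restriction on the homotopy type.

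\begin{proposition}\label{all-types}
Every homotopy type is represented by a fibrant poset $P$ in which all the sets $P_{\le p}$ are finite.
\end{proposition}

\begin{proof}
Let $P_0$ be the poset of faces of a simplicial complex of the given homotopy type. We construct $P_{n+1}$ from $P_n$ as follows. For every horn $\Lambda$ and every monotone map $X\colon\Ch\Face\Lambda\to P_n$, adjoin a copy $S_X$ of $\Ch\Face\Lambda$ and one more element $c_X$. For $\sigma\in S_X$, declare that $c_X<\sigma$ and that $p<\sigma$ whenever $p\le X_\sigma$ in $P_n$.

Nothing new is added below an old element, and each new element has finitely many elements below it. The complement of the elements $c_X$ deformation retracts onto $P_n$ by $\sigma\mapsto X_\sigma$. Each $c_X$ adds a cone on the contractible complex $NS_X$. So $P_n\to P_{n+1}$ is a weak equivalence.

The inclusion of $S_X$ is a contraction of $X$ in $P_{n+1}$. Every finite diagram in $P=\bigcup_nP_n$ lies in some $P_n$, so $P$ is fibrant by Proposition~\ref{criterion}.
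\end{proof}

\subsection{First-order descriptions}

Let $P_m$ be the poset of non-empty proper subsets of $\{0,\dots,m\}$. Its nerve is a sphere of dimension $m-1$.

\begin{lemma}\label{spheres}
Let $m\ge2$. Every horn of dimension $k$ in $\Ex^2NP_m$ has a filler provided that $k\cdot k!\le m$. However, $\Ex^nNP_m$ is not a Kan complex for any $n$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\Delta[k]$ be a horn and $X\colon\Ch\Face\Lambda\to P_m$ a diagram. The poset $\Ch\Face\Lambda$ has $k\cdot k!$ maximal elements. For each such element $\tau$, choose a number in $\{0,\dots,m\}\setminus X_\tau$. Some number $v$ is never chosen. Then all the sets $Y_\sigma=X_\sigma\cup\{v\}$ are proper, and $Y$ has a cone with vertex $\{v\}$. So $X$ has a contraction, and Proposition~\ref{criterion} provides the filler.

The simplicial set $\Ex^nNP_m$ has finitely many simplices in each degree. If it were a Kan complex, its homotopy groups would be finite, but $\pi_{m-1}S^{m-1}$ is infinite.
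\end{proof}

In particular, no bound on the dimension of horns suffices to test fibrancy, even for finite posets.

\begin{theorem}\label{first-order}
Let $n\ge2$. There is no first-order sentence in the language of categories that holds exactly in those categories $\C$ for which $\Ex^nN\C$ is a Kan complex. This remains true if $\C$ ranges only over posets.
\end{theorem}

\begin{proof}
We use \L o\'s's theorem \cite[Theorem 4.1.9]{ck}: a first-order sentence holds in an ultraproduct if and only if the set of indices at which it holds belongs to the ultrafilter. Let $P$ be a non-principal ultraproduct of the posets $P_m$ for $m\ge2$.

For a fixed horn, the filling condition in $\Ex^2N\C$ says that every diagram on one finite poset extends over another. This is a first-order sentence, and by Lemma~\ref{spheres} it holds in all but finitely many $P_m$. Hence $\Ex^2NP$ is a Kan complex, and so is $\Ex^nNP$.

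A sentence as in the statement would therefore hold in $P$. By Lemma~\ref{spheres} it would fail in every $P_m$, which contradicts \L o\'s's theorem.
\end{proof}

\end{document}
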